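\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sym}{sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\gl}{\mathfrak{gl}_N}
\newcommand{\g}{\mathfrak{g}_N}
\newcommand{\UA}{\mathfrak{U}_{\A}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\ol}{\overline}

\title{A Short Proof of the Degeneration of Quantum Loop Algebras\\ to Yangians and Twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

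\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Conner and Guay which realize the Yangian of $\gl$ and Olshanski's twisted Yangians as associated graded algebras of quantum loop algebras in the RTT presentation. The filtrations in the original statements need a correction, which we supply and show to be necessary.
\end{abstract}

\noindent\emph{Key words:} Yangians; twisted Yangians; quantum loop algebras; degeneration; evaluation representations

\noindent\emph{Mathematics Subject Classification:} 17B37; 16T20; 81R50

\section{Introduction}

Yangians and quantum loop algebras are the quantum groups attached to rational and to trigonometric solutions of the Yang--Baxter equation. For the symmetric pairs $(\gl,\mathfrak{o}_N)$ and $(\gl,\mathfrak{sp}_N)$, both contain coideal subalgebras governed by the reflection equation: the twisted Yangians of G.~Olshanski~\cite{Ol,MNO} and the twisted quantum loop algebras of A.~Molev, E.~Ragoucy and P.~Sorba~\cite{MRS}.

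The rational $R$-matrix is the leading term of the trigonometric one, and V.~Drinfeld~\cite{Dr} announced that the Yangian is likewise an associated graded algebra of the quantum loop algebra. For semisimple Lie algebras this was proved in~\cite{GuMa} and~\cite{GaTL} by means of his second realization. P.~Conner and N.~Guay then treated $\gl$ in the RTT presentation \cite[Theorem~2.2]{CoGu}, along with the two twisted cases \cite[Theorems~3.1 and~3.2]{CoGu}. Their construction has since been extended to superalgebras~\cite{LiWZ} and to affine $\imath$quantum groups~\cite{LuWZ}.

Our aim is to give a simpler proof of the three theorems of~\cite{CoGu}, which appear below as Theorems~\ref{main}, \ref{tw1} and~\ref{tw2}. In~\cite{CoGu}, the Yangian relations are obtained by a double induction on components, surjectivity requires three recursively defined families of elements, and injectivity rests on the Poincar\'e--Birkhoff--Witt basis of the Yangian and on the classical limit of the quantum loop algebra. Here the relations come from the single substitution $u=1+z$, surjectivity is read off from the definition, and injectivity is seen in tensor products of vector representations. The only facts quoted in the proof of Theorem~\ref{main} are the Yang--Baxter equation and the Poincar\'e--Birkhoff--Witt theorem for Lie algebras. One lemma on products of series handles both the tensor products and the twisted generators. Theorem~\ref{tw2} uses in addition the classical limits found in~\cite{MRS}, as does~\cite{CoGu}.

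The statements have to be amended in one respect: with the filtrations exactly as printed, Theorems~2.2 and~3.2 of~\cite{CoGu} are false. In the first, the associated graded algebra has zero divisors (Proposition~\ref{counter}), and in the second, the proposed map cannot be injective (Remark~\ref{twcounter}). For $\gl$, the repair concerns only the diagonal zero modes, for which we take $(T_{ii}^{(0)}-\ol T_{ii}^{(0)})/(q-q^{-1})$, the combination familiar from Drinfeld's second realization. In the twisted case, we take the negative modes from the matrix $\ol S(u)$ of~\cite{MRS}. With these filtrations we obtain the isomorphisms of~\cite{CoGu}, for all $N$, over $\C[\hbar]$, and given by the same formulas.

Several ingredients are borrowed. The maps are those of~\cite{CoGu}, where evaluation representations of the classical loop algebra also enter the injectivity argument. Separating the elements of a Yangian by tensor products of vector representations is M.~Nazarov's method~\cite[Section~2]{Na}; see also~\cite{AMR}. The substitution $u=1+z$ is an algebraic form of the usual rational limit of an $R$-matrix. In the setting of Drinfeld presentations, generating series are used to degenerate relations in~\cite[Section~6]{LuWZ}, and a classical counterpart of Theorem~\ref{tw2}, for the induced filtration, is in~\cite[Section~2]{LuWZ}.

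\section{The quantum loop algebra of $\gl$ and the Yangian}

We first fix the RTT presentations~\cite{FRT} of the two algebras. Let $P=\sum_{i,j}E_{ij}\otimes E_{ji}$ be the permutation operator on $\C^N\otimes\C^N$. Subscripts on a matrix indicate the tensor factors in which it acts.

\begin{definition}
The Yangian $Y(\gl)$ is the $\C[\hbar]$-algebra with generators $t_{ij}^{(r)}$, for $r\ge1$ and $1\le i,j\le N$, subject to the following relation for $\theta(u)=\sum_{i,j,r}E_{ij}\otimes t_{ij}^{(r)}u^{-r}$:
\begin{equation}\label{Y}
(u-v)[\theta_1(u),\theta_2(v)]=[P,\theta_1(u)+\theta_2(v)]+\hbar\big(P\theta_1(u)\theta_2(v)-\theta_2(v)\theta_1(u)P\big).
\end{equation}
\end{definition}

This is the RTT relation for $R(u)=1-\hbar Pu^{-1}$ and $t(u)=1+\hbar\theta(u)$, with a factor $\hbar^2$ cancelled.\footnote{The factor $\hbar$ in $t(u)$ is omitted in~\cite[Definition~2.1]{CoGu}. It is present in the embedding formula of~\cite[Proposition~3.1]{CoGu}, and it is needed for the $t_{ij}^{(1)}$ to satisfy the relations of $\gl$.} In components it says that, for $m,n\ge1$,
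\begin{gather*}
\big[t_{ij}^{(1)},t_{kl}^{(n)}\big]=\delta_{kj}t_{il}^{(n)}-\delta_{il}t_{kj}^{(n)},\\
\big[t_{ij}^{(m+1)},t_{kl}^{(n)}\big]-\big[t_{ij}^{(m)},t_{kl}^{(n+1)}\big]=\hbar\big(t_{kj}^{(m)}t_{il}^{(n)}-t_{kj}^{(n)}t_{il}^{(m)}\big).
\end{gather*}
Hence $Y(\gl)$ is graded by $\deg\hbar=1$ and $\deg t_{ij}^{(m+1)}=m$, and $t_{ij}^{(m+1)}\mapsto E_{ij}x^m$ identifies $Y(\gl)/\hbar Y(\gl)$ with the enveloping algebra $\mathfrak{U}(\gl[x])$.

Let $\A$ be the local ring of rational functions of $q$ that are regular at $q=1$. Its maximal ideal is generated by $h=q-q^{-1}$.

\begin{definition}
The trigonometric $R$-matrix is $R_q(u,v)=u-v-hQ(u,v)$, where
\[
Q(u,v)=\frac{u+qv}{1+q}\sum_i E_{ii}\otimes E_{ii}+u\sum_{i>j}E_{ij}\otimes E_{ji}+v\sum_{i<j}E_{ij}\otimes E_{ji}.
\]
\end{definition}

Note that $Q(u,u)=uP$. The coefficient of $E_{ii}\otimes E_{ii}$ in $R_q(u,v)$ is $q^{-1}u-qv$, so this is the matrix of~\cite{CoGu} and~\cite[Section~3]{MRS}. It satisfies the Yang--Baxter equation
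\begin{equation}\label{YBE}
R_q(u,v)_{12}R_q(u,w)_{13}R_q(v,w)_{23}=R_q(v,w)_{23}R_q(u,w)_{13}R_q(u,v)_{12}.
\end{equation}

\begin{definition}\label{Uq}
The quantum loop algebra of $\gl$ is the $\C(q)$-algebra generated by the entries of the coefficients of two $N\times N$ matrix series $T(u)=\sum_{r\ge0}T^{(r)}u^{-r}$ and $\ol T(u)=\sum_{r\ge0}\ol T^{(r)}u^{r}$. The relations state that $T^{(0)}$ is lower triangular, $\ol T^{(0)}$ is upper triangular, $T_{ii}^{(0)}$ and $\ol T_{ii}^{(0)}$ are mutually inverse, and
\begin{equation}\label{RTT}
R_q(u,v)F_1(u)H_2(v)=H_2(v)F_1(u)R_q(u,v)\qquad\text{for }(F,H)=(T,T),\ (\ol T,\ol T),\ (\ol T,T).
\end{equation}
We write $\UA$ for the $\A$-subalgebra generated by the entries of the coefficients of
\[
\tau(u)=h^{-1}(T(u)-1),\qquad \ol\tau(u)=h^{-1}(\ol T(u)-1).
\]
\end{definition}

Since $h/(q-1)$ is a unit of $\A$, this is the integral form used in~\cite{CoGu}.

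For a series $c=\sum_{r\in\Z}c_ru^{-r}$ and for $f=\sum f_rs^r\in\C[s,s^{-1}]$, put $\langle c,f\rangle=\sum f_rc_r$. Let $I$ be the ideal $(s-1)$ of $\C[s,s^{-1}]$, and define a matrix over $\UA$ by
\[
X(f)=h^{-1}\langle T-\ol T,f\rangle .
\]

\begin{definition}\label{filt}
For $m\ge1$, let $\mathbb{K}_m$ be the two-sided ideal of $\UA$ generated by the $X_{ij}(f)$ with $f\in I^m$, and let
\[
\K_0=\UA,\qquad \K_m=\sum_{m_0+\dots+m_k\ge m}h^{m_0}\mathbb{K}_{m_1}\cdots\mathbb{K}_{m_k},\qquad
\widetilde Y(\gl)=\bigoplus_{m\ge0}\K_m/\K_{m+1},
\]
an empty product of ideals being $\UA$. We denote by $\gr_m y$ the class of $y\in\K_m$ modulo $\K_{m+1}$, and we make $\widetilde Y(\gl)$ a $\C[\hbar]$-algebra through $\hbar=\gr_1h$.
\end{definition}

Put $\xi_{ij}^{(m)}=\gr_mX_{ij}((s-1)^m)$. Since $g-g(1)\in I$ for every Laurent polynomial $g$, we have
\begin{equation}\label{lead}
\gr_mX_{ij}\big((s-1)^mg\big)=g(1)\,\xi_{ij}^{(m)}.
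\end{equation}

\begin{theorem}\label{main}
The assignment $t_{ij}^{(m+1)}\mapsto\xi_{ij}^{(m)}$ defines an isomorphism of graded $\C[\hbar]$-algebras $\varphi\colon Y(\gl)\to\widetilde Y(\gl)$.
\end{theorem}

We need two lemmas. For the first, let $M$ be a torsion-free $\A$-algebra filtered by ideals $M=M_0\supset M_1\supset\cdots$ with $M_mM_n\subset M_{m+n}$ and $h\in M_1$. Call a pair $\mathbf F=(F,\ol F)\in M[[u^{-1}]]\times M[[u]]$ \emph{admissible} if
\[
\langle F-\ol F,f\rangle\in hM_m\qquad\text{for all }m\ge0\text{ and }f\in I^m.
\]
In that case, put $\mathbf F[f]=h^{-1}\langle F-\ol F,f\rangle$. The constant terms $F^{(0)}$ and $\ol F^{(0)}$ agree modulo $h$, and we define the \emph{symbol} of $\mathbf F$ by
\[
\sym\mathbf F=\gr_0F^{(0)}+\hbar\sum_{m\ge0}\gr_m\mathbf F[(s-1)^m]\,z^{-m-1}\in(\gr M)[[z^{-1}]].
\]
Matrix algebras are filtered entrywise. For example, $\mathbf T=(T,\ol T)$ is admissible, with $\mathbf T[f]=X(f)$.

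\begin{lemma}\label{prod}
If $\mathbf F$ and $\mathbf H$ are admissible, then so is $\mathbf{FH}=(FH,\ol F\,\ol H)$, and $\sym(\mathbf{FH})=\sym\mathbf F\cdot\sym\mathbf H$.
\end{lemma}

\begin{proof}
Write $F-\ol F=\alpha=\sum\alpha_ru^{-r}$ and $H-\ol H=\beta=\sum\beta_ru^{-r}$. Let $\alpha_{\ge0}$ be the part of $\alpha$ with $r\ge0$, and so on. Then $F=\ol F^{(0)}+\alpha_{\ge0}$, $\ol F=\ol F^{(0)}-\alpha_{<0}$, $H=H^{(0)}+\beta_{>0}$ and $\ol H=H^{(0)}-\beta_{\le0}$, whence
\[
FH-\ol F\,\ol H=\ol F^{(0)}\beta+\alpha H^{(0)}+\alpha_{\ge0}\beta_{>0}-\alpha_{<0}\beta_{\le0}.
\]
The same ranges of indices occur in the divided difference $Df=s_2\,\frac{f(s_1)-f(s_2)}{s_1-s_2}$, because
\[
D(s^r)=\sum_{\substack{a+b=r\\a\ge0,\ b>0}}s_1^as_2^b-\sum_{\substack{a+b=r\\a<0,\ b\le0}}s_1^as_2^b\qquad(r\in\Z).
\]
Therefore, if $Df=\sum_\nu f_\nu(s_1)g_\nu(s_2)$, then
\begin{equation}\label{Leib}
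(\mathbf{FH})[f]=\ol F^{(0)}\mathbf H[f]+\mathbf F[f]H^{(0)}+h\sum_\nu\mathbf F[f_\nu]\,\mathbf H[g_\nu].
\end{equation}
Moreover,
\[
D\big((s-1)^mg\big)=\sum_{\substack{a+b=m-1\\a,b\ge0}}(s_1-1)^ag(s_1)\cdot s_2(s_2-1)^b+(s_2-1)^mDg .
\]
So the right-hand side of~\eqref{Leib} lies in $M_m$ when $f\in I^m$. Now take $g=1$ and apply $\gr_m$ to~\eqref{Leib}. The factor $s_2$ may be dropped, as in~\eqref{lead}, and we obtain the product rule for symbols.
\end{proof}

For the second lemma, let $\mathfrak a=\End(\C^N)[x]$, an associative algebra whose Lie algebra is $\gl[x]$. For $n\ge0$, let $\Delta_n\colon\mathfrak U(\gl[x])\to\mathfrak a^{\otimes n}$ be the homomorphism sending $b\in\gl[x]$ to $b_{(1)}+\dots+b_{(n)}$, where $b_{(k)}$ is $b$ in the $k$th factor. The statement is standard (compare~\cite[Section~2]{Na}).

\begin{lemma}\label{sep}
The kernels of the maps $\Delta_n$ have zero intersection.
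\end{lemma}

\begin{proof}
Let $y\ne0$ have degree exactly $n$ in the standard filtration of $\mathfrak U(\gl[x])$. For $J\subset\{1,\dots,n\}$, let $\Delta_J$ be $\Delta_{|J|}$ placed in the factors of $\mathfrak a^{\otimes n}$ indexed by $J$. Thus $\Delta_J(b_1\cdots b_k)$ is the sum of $(b_1)_{(j_1)}\cdots(b_k)_{(j_k)}$ over all $j_1,\dots,j_k\in J$. In $\sum_J(-1)^{n-|J|}\Delta_J$, only the terms with $\{j_1,\dots,j_k\}=\{1,\dots,n\}$ survive. This alternating sum therefore sends $y$ to the full symmetrization of its leading term in $S^n(\mathfrak a)$, which is nonzero. Hence some $\Delta_{|J|}(y)$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The relations.} Substitute $T=1+h\tau$ in the first relation~\eqref{RTT} and divide by $h^2$. With $Q=Q(u,v)$, we get
\begin{equation}\label{q}
(u-v)[\tau_1(u),\tau_2(v)]=[Q,\tau_1(u)+\tau_2(v)]+h\big(Q\tau_1(u)\tau_2(v)-\tau_2(v)\tau_1(u)Q\big).
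\end{equation}
Put $u=1+z$, $v=1+w$ and expand in $z^{-1}$ and $w^{-1}$. For $r\ge1$, the coefficient of $z^{-m-1}$ in $(1+z)^{-r}$ is $(-1)^{m+1-r}\binom m{r-1}$, which is also the coefficient of $s^r$ in $s(s-1)^m$. Hence
\[
\tau(1+z)=\tau^{(0)}+\sum_{m\ge0}X\big(s(s-1)^m\big)z^{-m-1}.
\]
Set $\K_m=\UA$ for $m<0$, so that $\gr_m=0$ for these $m$. Say that a series $\sum c_{ab}z^aw^b$, with exponents bounded above, has order $d$ if every $c_{ab}$ has its entries in $\K_{d-a-b}$, and call $\sum\gr_{d-a-b}(c_{ab})z^aw^b$ its initial part. In a product, orders add and initial parts multiply. Now $z-w$ and $h$ have order $1$, the matrix $Q$ has order $0$ and initial part $Q(1,1)=P$, and $\tau(1+z)$ has order $-1$ and initial part $\sum_m\xi^{(m)}z^{-m-1}$, by~\eqref{lead}. So every term of~\eqref{q} has order $-1$, and the initial part of~\eqref{q} is~\eqref{Y} for the series $\sum_m\xi^{(m)}z^{-m-1}$. Thus $\varphi$ is a homomorphism.

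\emph{Surjectivity.} By Definition~\ref{filt} and~\eqref{lead}, $\widetilde Y(\gl)$ is generated by $\hbar$, the $\xi_{ij}^{(m)}$ and $\K_0/\K_1$. Every nonzero generator of $\UA$ is of the form $\pm X_{ij}(s^r)$, except for $\tau_{ii}^{(0)}$ and $\ol\tau_{ii}^{(0)}$. These two have difference $X_{ii}(1)$ and sum $-h\tau_{ii}^{(0)}\ol\tau_{ii}^{(0)}\in\K_1$. Hence the $\xi_{ij}^{(0)}$ generate $\K_0/\K_1$, and $\varphi$ is onto.

\emph{Injectivity.} For $n\ge0$, filter $W_n=\End(\C^N)^{\otimes n}\otimes\A[a_1^{\pm1},\dots,a_n^{\pm1}]$ by the powers of the ideal $(h,a_1-1,\dots,a_n-1)$. Then $\gr W_n=\mathfrak a^{\otimes n}[\hbar]$, the variable of the $k$th factor being $x_k=\gr_1(a_k-1)$. Using the label $0$ for one more copy of $\C^N$, consider the $N\times N$ matrix function
\[
\frac{R_q(u,a_k)_{0k}}{u-a_k}=C_k-hP_{0k}\,\frac{a_k}{u-a_k},
\]
where $C_k$ does not depend on $u$ and is congruent to $1$ modulo $h$. Let $\mathbf L_k$ be the pair formed by its expansions at $u=\infty$ and at $u=0$. By~\eqref{YBE} and inspection of the two constant terms, $\mathbf L_k$ satisfies the relations of Definition~\ref{Uq}. So does $\mathbf L_1\cdots\mathbf L_n$, because entries of different factors commute. Thus $\mathbf T\mapsto\mathbf L_1\cdots\mathbf L_n$ defines a homomorphism $\rho_n\colon\UA\to W_n$.

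The two expansions of $a_k/(u-a_k)$ differ by $\sum_{r\in\Z}a_k^ru^{-r}$, so $\mathbf L_k[f]=-P_{0k}f(a_k)$. In particular, $\mathbf L_k$ is admissible, with symbol $1-\hbar P_{0k}/(z-x_k)$. By Lemma~\ref{prod}, the product $\mathbf L_1\cdots\mathbf L_n$ is admissible, which means that $\rho_n$ respects the filtrations. By the same lemma, $\pi_n=(\gr\rho_n)\circ\varphi\colon Y(\gl)\to\mathfrak a^{\otimes n}[\hbar]$ satisfies
\[
\pi_n\big(t(z)\big)=\Big(1-\frac{\hbar P_{01}}{z-x_1}\Big)\cdots\Big(1-\frac{\hbar P_{0n}}{z-x_n}\Big).
\]
Consequently $\pi_n(t_{ij}^{(m+1)})\equiv\Delta_n(-E_{ji}x^m)$ modulo $\hbar$. In other words, $\pi_n$ reduces modulo $\hbar$ to $\Delta_n$ composed with the automorphism $E_{ij}x^m\mapsto-E_{ji}x^m$ of $\mathfrak U(\gl[x])$.

Let $y\in Y(\gl)$ be nonzero. Thanks to the grading, $y=\hbar^dy'$ with $y'\notin\hbar Y(\gl)$. Lemma~\ref{sep} gives an $n$ with $\pi_n(y')\ne0$. Then $\pi_n(y)=\hbar^d\pi_n(y')\neq0$ in $\mathfrak a^{\otimes n}[\hbar]$, and so $\varphi(y)\ne0$.
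\end{proof}

The maps $\gr\rho_n$ thus embed $\widetilde Y(\gl)$ in $\prod_n\mathfrak a^{\otimes n}[\hbar]$, which has the following consequence.

\begin{corollary}\label{tf}
The element $\hbar$ is not a zero divisor in $\widetilde Y(\gl)$. Equivalently, if $y\in\UA$ and $hy\in\K_{m+1}$, then $y\in\K_m$.
\end{corollary}

It remains to compare Definition~\ref{filt} with the definition in~\cite{CoGu}. Set $\mathcal L=\gl[s,s^{-1}]$ and $\mathsf K_m=\gl\otimes I^m$. By~\cite[Section~3]{MRS}, there is a surjective homomorphism
\begin{equation}\label{psi}
\psi\colon\UA\to\mathfrak U(\mathcal L),\qquad\psi(X_{ij}(f))=E_{ij}f,\qquad\Ker\psi=h\UA .
\end{equation}
So $\mathbb K_m$ is generated by $\psi^{-1}(\mathsf K_m)\cap U$, where $U$ is the $\C$-span of all the $X_{ij}(s^r)$. The filtration $\K'_m$ of~\cite{CoGu} is defined by this very recipe from a space $U'$, in whose spanning set each $X_{ii}(1)$ is replaced by the two vectors
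\[
\eta_i=\frac{T_{ii}^{(0)}-1}{q-1},\qquad\ol\eta_i=\frac{\ol T_{ii}^{(0)}-1}{q-1}.
\]
The elements $T_{ij}^{(r,m)}$ of~\cite{CoGu} equal $X_{ij}(s^r(s-1)^m)$ once $T_{ii}^{(0,0)}$ is taken to be $X_{ii}(1)$ instead of $\eta_i$. With this change, $\varphi$ is the map defined there. Without it, there is no isomorphism at all.

\begin{proposition}\label{counter}
The algebra $\bigoplus_m\K'_m/\K'_{m+1}$ is not isomorphic to $Y(\gl)$.
\end{proposition}

\begin{proof}
The element $\eta_1+\ol\eta_1=-(q-1)\eta_1\ol\eta_1$ lies in $U'\cap\Ker\psi\subset\K'_2$, so $\hbar\cdot\gr_0(\eta_1\ol\eta_1)=0$. Neither factor vanishes. Indeed, $\psi$ followed by $s\mapsto1$ kills $\K'_1$ and sends $\eta_1\ol\eta_1$ to $-E_{11}^2\in\mathfrak U(\gl)$. The map $\rho_0\colon\UA\to\A$ kills $U'$, so it sends $\K'_2$ into $h^2\A$, and therefore $h\notin\K'_2$. The Yangian, on the other hand, has no zero divisors, by its Poincar\'e--Birkhoff--Witt theorem~\cite{MNO}.
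\end{proof}

\begin{remark}
The injectivity argument of~\cite{CoGu} cancels a common power of $\hbar$ from a linear relation in the associated graded algebra, which presupposes Corollary~\ref{tf}. Our argument makes that cancellation in $\mathfrak a^{\otimes n}[\hbar]$.
\end{remark}

\section{Twisted quantum loop algebras and twisted Yangians for $\mathfrak o_N$ and $\mathfrak{sp}_N$}

Let $\g$ be $\mathfrak o_N$ or $\mathfrak{sp}_N$. Upper signs refer to the first case and lower signs to the second, and the superscript $t$ denotes the transpose of a matrix. For $\mathfrak o_N$ put $B=1$, and for $\mathfrak{sp}_N$ put
\[
B=\sum_{k=1}^{N/2}(qE_{2k-1,2k}-E_{2k,2k-1}).
\]
Let $G$ be the value of $B$ at $q=1$, so that $G^t=G^{-1}=\pm G$.

The two twisted algebras are defined in~\cite{CoGu} by generators and relations. By~\cite{Ol}, \cite[Section~3]{MNO} and~\cite[Section~3]{MRS}, the formulas for $s(u)$ and $S(u)$ below embed them in the Yangian and in the quantum loop algebra. We identify them with their images.

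\begin{definition}
The twisted Yangian $Y^{tw}(\g)$ is the $\C[\hbar]$-subalgebra of $Y(\gl)$ generated by the elements $s_{ij}^{(r)}$ determined by
\[
s(u)=t(u)\,G\,t(-u)^t=G+\hbar\sum_{r\ge1}s^{(r)}u^{-r}.
\]
The integral form $\UA^{tw}$ of the twisted quantum loop algebra is the $\A$-subalgebra of $\UA$ generated by the entries of the coefficients of $h^{-1}(S(u)-B)$, where $S(u)=T(u)\,B\,\ol T(u^{-1})^t$.
\end{definition}

Following~\cite{MRS}, we pair $S(u)$ with $\ol S(u)=\ol T(u)\,B\,T(u^{-1})^t$. Put
\[
Z(f)=h^{-1}\langle S-\ol S,f\rangle,\qquad S_{ij}^{(r,m)}=Z_{ij}\big(s^r(s-1)^m\big)\quad(r\ge1,\ m\ge0).
\]
The $S_{ij}^{(r,m)}$ involve only $S(u)$, and they are the elements of the same name in~\cite{CoGu}.

\begin{theorem}\label{tw1}
If $f\in I^m$, then $Z_{ij}(f)\in\K_m$. Moreover, $\varphi(s_{ij}^{(m+1)})=\gr_mS_{ij}^{(r,m)}$ for all $r\ge1$ and $m\ge0$.
\end{theorem}

\begin{proof}
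Write $f^*(s)=f(s^{-1})$. The pair $\mathbf T^*=(\ol T(u^{-1})^t,T(u^{-1})^t)$ has $\mathbf T^*[f]=-X(f^*)^t$, so it is admissible. Since $(s^{-1}-1)^m=(-s)^{-m}(s-1)^m$, its symbol is $\varphi(t(-z)^t)$, by~\eqref{lead}. The constant pair $(B,B)$ is admissible with symbol $G$. By Lemma~\ref{prod},
\[
(S,\ol S)=\mathbf T\cdot(B,B)\cdot\mathbf T^*
\]
is admissible with symbol $\varphi(t(z)Gt(-z)^t)=\varphi(s(z))$. Compare coefficients and cancel $\hbar$ by Corollary~\ref{tf}. As in~\eqref{lead}, the factor $s^r$ does not affect the class modulo $\K_{m+1}$.
\end{proof}

To describe $Y^{tw}(\g)$ in terms of $\UA^{tw}$ alone, we need the classical limit of the latter. Let $\Theta$ be the involution of $\mathcal L$ given by $\Theta(Af)=-GA^tG^{-1}f^*$ for $A\in\gl$, and let $\mathcal L^{tw}$ be its fixed subalgebra.

\begin{proposition}[{\cite[proofs of Corollaries~3.5 and~3.12]{MRS}}]\label{twlim}
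The map $\psi$ of~\eqref{psi} induces an isomorphism $\UA^{tw}/h\UA^{tw}\cong\mathfrak U(\mathcal L^{tw})$.
\end{proposition}

The matrices $A_{ij}=E_{ij}G^t$ form a basis of $\gl$, and $\Theta(A_{ij}f)=\mp A_{ji}f^*$. The first assertion of the next lemma goes back to~\cite{MRS}.

\begin{lemma}\label{Z}
For every $f$, we have $Z_{ij}(f)\in\UA^{tw}$ and $\psi(Z_{ij}(f))=(1+\Theta)(A_{ij}f)$.
\end{lemma}

\begin{proof}
Regard $B$, $S(u)$ and $\ol S(u)$ as vectors in $\C^N\otimes\C^N$ through $E_{ij}\mapsto e_i\otimes e_j$. Applying $R_q(u,v)$ to $e_k\otimes e_k$, respectively to $qe_{2k-1}\otimes e_{2k}-e_{2k}\otimes e_{2k-1}$, gives
\[
R_q(u,v)B=\lambda(u,v)PB,\qquad\lambda(u,v)=\pm(q^{\mp1}u-q^{\pm1}v).
\]
We also have $\ol T_1(u)T_2(u^{-1})B=\ol S(u)$ and $T_2(u^{-1})\ol T_1(u)PB=PS(u^{-1})$. Apply the third relation~\eqref{RTT}, with $v=u^{-1}$, to the vector $B$ and multiply by $u$. This yields
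\begin{equation}\label{Sbar}
R_q(u^2,1)\big(\ol S(u)-B\big)=\lambda(u^2,1)\,P\big(S(u^{-1})-B\big).
\end{equation}
Since $R_q(0,1)\equiv-1$ modulo $h$, the matrix $R_q(u^2,1)$ is invertible over $\A[[u]]$. So the coefficients of $h^{-1}(\ol S(u)-B)$ have their entries in $\UA^{tw}$, and the same holds for $Z(f)$.

By~\eqref{Leib}, $Z(f)\equiv X(f)G-GX(f^*)^t$ modulo $h\UA$. Hence $\psi(Z_{ij}(f))=A_{ij}f\mp A_{ji}f^*$.
\end{proof}

\begin{definition}\label{twfilt}
The ideals $\K_m^{tw}$ of $\UA^{tw}$ and the $\C[\hbar]$-algebra $\widetilde Y^{tw}(\g)=\bigoplus_{m\ge0}\K_m^{tw}/\K_{m+1}^{tw}$ are obtained by replacing $\UA$ and $X$ with $\UA^{tw}$ and $Z$ in Definition~\ref{filt}.
\end{definition}

Because~\eqref{Sbar} determines $\ol S$ from $S$, this filtration is intrinsic to the twisted quantum loop algebra.

\begin{theorem}\label{tw2}
We have $\K_m^{tw}=\K_m\cap\UA^{tw}$ for all $m\ge0$. The map sending $s_{ij}^{(m+1)}$ to the class of $S_{ij}^{(1,m)}$ in $\K_m^{tw}/\K_{m+1}^{tw}$ is an isomorphism $\varphi^{tw}\colon Y^{tw}(\g)\to\widetilde Y^{tw}(\g)$.
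\end{theorem}

\begin{proof}
Theorem~\ref{tw1} gives $\K_m^{tw}\subset\K_m\cap\UA^{tw}$. We prove the opposite inclusion by induction on $m$, the case $m=0$ being trivial. Let $y\in\K_m\cap\UA^{tw}$. Then $\psi(y)$ is a linear combination of products $b_1\cdots b_k$ with $b_d\in\mathsf K_{m_d}$ and $m_1+\dots+m_k\ge m$. Since $[\mathsf K_a,\mathsf K_b]\subset\mathsf K_{a+b}$, induction on $k$ shows that it is also a combination of symmetrized products of this kind.

Through the symmetrization isomorphism $S(\mathcal L)\cong\mathfrak U(\mathcal L)$, the projection $p=(1+\Theta)/2$ induces a linear projection of $\mathfrak U(\mathcal L)$ onto $\mathfrak U(\mathcal L^{tw})$. It fixes $\psi(y)$, so we may replace each $b_d$ by $p(b_d)$ in the symmetrized products. By Lemma~\ref{Z}, $p(b_d)\in\psi(\K_{m_d}^{tw})$. Hence $\psi(y)=\psi(y_1)$ for some $y_1\in\K_m^{tw}$. By Proposition~\ref{twlim}, $y-y_1=hy_2$ with $y_2\in\UA^{tw}$. Corollary~\ref{tf} gives $y_2\in\K_{m-1}$, so $y_2\in\K_{m-1}^{tw}$ by induction, and $y\in\K_m^{tw}$.

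It follows that $\widetilde Y^{tw}(\g)$ is a subalgebra of $\widetilde Y(\gl)$. By Lemma~\ref{Z} and Proposition~\ref{twlim}, the $Z_{ij}(f)$ generate $\UA^{tw}$ modulo $h$. This subalgebra is therefore generated by $\hbar$ and the classes $\gr_mZ_{ij}(f)$ with $m\geq0$ and $f\in I^m$. These classes are scalar multiples of $\gr_mS_{ij}^{(1,m)}=\varphi(s_{ij}^{(m+1)})$. Thus $\widetilde Y^{tw}(\g)=\varphi(Y^{tw}(\g))$, and $\varphi^{tw}$ is the restriction of $\varphi$.
\end{proof}

\begin{remark}\label{twcounter}
In~\cite{CoGu}, the $m$th step of the twisted filtration contains every $\C$-linear combination of the generators of $\UA^{tw}$ whose image under $\psi$ lies in $\mathsf K_m$. For $N\ge2$, the map $\varphi^{tw}$ cannot be an isomorphism with that definition. Indeed, with $f=s(s-1)$, Lemma~\ref{Z} gives
\[
\psi\big(S_{21}^{(1,1)}\mp S_{12}^{(1,1)}\big)=(A_{21}\mp A_{12})(f+f^*)\in\mathsf K_2,
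\]
so $\varphi^{tw}$ would annihilate $s_{21}^{(2)}\mp s_{12}^{(2)}$. But the symmetry relation of the twisted Yangian,
\[
s(-u)^t=\pm s(u)+\hbar\,\frac{s(u)-s(-u)}{2u},
\]
shows that this element equals $\hbar s_{12}^{(1)}\ne0$.
\end{remark}

\end{document}
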